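\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\vac}{|0\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Vir}{Vir}

\begin{document}

\title[Chiral fields of supergroup sigma models]{The chiral algebra of
conformal supergroup sigma models near the Wess--Zumino--Witten point}
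\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bershadsky, Zhukov and Vaintrob proposed that the higher Casimir
currents of the $PSL(n|n)$ sigma model stay holomorphic after
quantization. We show that this fails in the model with a Wess--Zumino
term. At generic level, the chiral fields which survive to first order
away from the Wess--Zumino--Witten point are exactly those of the
Virasoro algebra. The same holds for $OSp(2n+2|2n)$ and $D(2,1;a)$. The
surviving local integrals of motion are also determined.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\g$ be one of the simple Lie superalgebras
\begin{equation}\label{list}
\psl(n|n)\ \ (n\geq 2),\qquad \osp(2n+2|2n)\ \ (n\geq 1),\qquad
D(2,1;a)\ \ (a\neq 0,-1),
\end{equation}
and let $G$ be a corresponding supergroup. These superalgebras have a
non-degenerate invariant form, but their Killing form is zero. For this
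reason the sigma model on $G$, with a Wess--Zumino term of level $k$, is
perturbatively conformal for every value of the kinetic coupling
\cite{BZV,BVW,QS}. One value of the coupling gives the
Wess--Zumino--Witten (WZW) model. For $\g=\psl(2|2)$ the model describes
strings on $AdS_3\times S^3$, and leaving the WZW point amounts to
switching on a Ramond--Ramond flux \cite{BVW}.

The chiral algebra of the WZW model is generated by a $\g$--valued
current $J$. Away from the WZW point $J$ is not holomorphic, and the
problem is to find the fields which still are. Classically $\bar\pa J$
is a commutator with $J$, so the Casimir current $P(J)$ is holomorphic
for every invariant polynomial $P$ on $\g$. For compact groups such
conservation laws acquire anomalies upon quantization \cite{GW}.

Bershadsky, Zhukov and Vaintrob \cite{BZV} proposed that there are no
such anomalies for $PSL(n|n)$, so that the chiral algebra is an
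extension of the Virasoro algebra of $\mathcal W$--algebra type. The
main evidence is that the correlation functions of $G$--invariant fields
do not depend on the coupling. This is an algebraic property of the
Feynman diagrams, and it holds with or without the Wess--Zumino term.
It does not decide the question, because the theory is not unitary: the
field $\bar\pa P(J)$ may be non-zero and still have zero correlation
functions with all invariant fields. We refer to \cite{GQS,QS} for later
work on these models.

Near the WZW point the question has a precise algebraic form. The model
is the perturbation of the WZW model by
$\lambda\int (J,\Ad_g\bar J)$. The perturbing field is a product
$\Phi\bar\Phi$ of a holomorphic and an antiholomorphic half. By
Zamolodchikov's formula \cite{Z}, a chiral field $A$ of the WZW model
satisfies, up to a normalization of $\lambda$,
\begin{equation}\label{zam}
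\bar\pa A=\lambda\,(QA)\,\bar\Phi+O(\lambda^2),\qquad
Q=\frac{1}{2\pi i}\oint\Phi(z)\,dz .
\end{equation}
Here $Q$ is an explicit operator from the affine vertex superalgebra
$V_k$ to the Weyl module $W_k$ of the adjoint representation. We say
that $A$ \emph{survives} if $QA=0$. This is the first order condition
for $A$ to deform to a chiral field. The proposal of \cite{BZV} requires
$\Ker Q$ to contain a quantization of each Casimir current.

Let $\Vir_k\subset V_k$ be the vertex subalgebra generated by the
Sugawara vector. A second subscript $s$ will denote the subspace of
conformal weight $s$. Our main result is the following.

\begin{thm}\label{main}
Let $\g$ be one of the superalgebras \eqref{list}. For every $s\geq 0$
there is a finite set $E_s\subset\C$, containing $0$, such that
$$
\Ker Q\cap V_{k,s}=\Vir_{k,s}\qquad\text{for all } k\notin E_s .
$$
In particular, $\Ker Q=\Vir_k$ for all $k$ outside a countable set.
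\end{thm}

Thus, in any given spin and at all sufficiently large levels, no choice
of quantum corrections makes a higher Casimir current holomorphic. We
also prove (Theorem~\ref{iom}) that the only surviving local integrals
of motion are the charges of $\g$ and the integrals of Virasoro fields.
So none of the other classical local charges, of the kind studied in
\cite{EHMM}, survives.

The theorems are statements about the operator $Q$. They are related to
the sigma model through the standard formula \eqref{zam}, which is not
used in the proofs. We do not determine the sets $E_s$, and we do not
treat the model without a Wess--Zumino term, which has no WZW point.

We follow Feigin and Frenkel \cite{FF1} in bounding the kernel of such
an operator by means of its classical limit. They showed that the
classical screening operators of an affine Toda theory generate a
transitive action on a space of jets \cite{FF1,FF2}. In our case the
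classical limit of $Q$ generates all directions transversal to the jets
with values in a Cartan subalgebra. Hence a classical chiral field is
determined by its restriction to those jets. On them we compute the
first quantum correction to $Q$. It turns out to be given by the
multiplication which appears in the logarithmic solutions of the WDVV
equations \cite{V,FV}, and we find its kernel.

Here is the plan of the paper. The operator $Q$ is defined in Sect.~2,
and its classical limit is studied in Sect.~3. In Sect.~4 we compute the
anomaly and prove Theorem~\ref{main}. Sect.~5 deals with the integrals
of motion and with the example of $\psl(2|2)$.

\section{The perturbation.}

\subsection{Notation.}
We fix a non-degenerate even supersymmetric invariant form
$(\cdot,\cdot)$ on $\g$ and a Cartan subalgebra $\h$ of the even part of
$\g$. Then $l=\dim\h\geq 2$, the form is non-degenerate on $\h$, and
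$$
\g=\h\oplus\bigoplus_{\al\in R}\g_\al,\qquad R\subset\h^*\setminus\{0\},
$$
see \cite{K1}. The roots are listed in the proof of Lemma~\ref{ann}.
They span $\h^*$, and the numbers $m_\al=\sdim\g_\al$ are non-zero and
satisfy $m_{-\al}=m_\al$. An element $u\in\h$ is \emph{regular} if
$\al(u)\neq 0$ for all $\al\in R$.

Let $\{e_a\}$ and $\{e^a\}$ be homogeneous bases of $\g$ such that
$\sum_a(X,e_a)e^a=X$ for all $X$. The tensor $\sum_a e_a\otimes e^a$ is
invariant and supersymmetric, and $\sum_a[e_a,e^a]=0$. Since the Killing
form vanishes, the Casimir operator is zero on $\g$, and
\begin{equation}\label{killing}
\sum_{\al\in R}m_\al\,\al(b)\al(c)=0,\qquad b,c\in\h .
\end{equation}

To avoid signs, we evaluate polynomial functions on $\g$ at
\emph{points} of $\g$, that is, at even elements of $\Lambda\otimes\g$,
where $\Lambda$ is an auxiliary Grassmann algebra. Points form a Lie
algebra with an invariant symmetric form, and
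\begin{equation}\label{contract}
\sum_a(X,e_a)(Y,e^a)=(X,Y)
\end{equation}
for any two points $X,Y$.

\subsection{The operator $Q$.}
The affine superalgebra of level $k\neq 0$ has the relations
$$
[X_m,Y_n]=[X,Y]_{m+n}+km\,(X,Y)\,\delta_{m,-n}.
$$
Let $V_k$ and $W_k$ be the modules induced from the trivial and the
adjoint representations of $\g$. The generating vector of $V_k$ is
$\vac$. Those of $W_k$ are denoted by $\phi(Y)$, $Y\in\g$, so that
$X_0\phi(Y)=\phi([X,Y])$ and $X_m\phi(Y)=0$ for $m>0$.

The space $V_k$ is a vertex superalgebra with the conformal vector
$$
\omega=\frac1{2k}\sum_a(e_a)_{-1}(e^a)_{-1}\vac,
$$
and $W_k$ is a module over it \cite{K2}. Let $L_n$ be the modes of
$\omega$, and put $T=L_{-1}$. We have $L_0\phi(Y)=0$ and
\begin{equation}\label{KZ}
T\phi(Y)=\frac1k\sum_a(e_a)_{-1}\,\phi([e^a,Y]).
\end{equation}
So $L_0$ grades both $V_k$ and $W_k$ by non-negative integers, with
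finite-dimensional components.

We will use the square-zero extension of a conformal vertex superalgebra
by an integer graded module (see \cite{Li}). Namely, $V_k\oplus W_k$ is
a conformal vertex superalgebra, in which $V_k$ acts on both summands in
the given way, $W_k$ acts on itself by zero, and
$$
Y(w,z)A=(-1)^{|w||A|}e^{zT}\,Y(A,-z)w,\qquad w\in W_k,\ A\in V_k .
$$

The holomorphic half of the perturbing field is the even vector
$$
\Phi=\sum_a(e_a)_{-1}\,\phi(e^a)\in W_k .
$$
We define $Q:V_k\to W_k$ as its zeroth mode:
\begin{equation}\label{Q}
QA=\Phi_{(0)}A=\sum_{j\geq 0}\frac{(-1)^{j+1}}{j!}\,T^jA_{(j)}\Phi .
\end{equation}
Like every zeroth mode, $Q$ is a derivation of all products
$A_{(n)}B$.

\begin{lem}\label{basic}
The operator $Q$ commutes with all $L_n$, and
\begin{equation}\label{QJ}
Q(X_{-1}\vac)=k\,T\phi(X),\qquad X\in\g .
\end{equation}
In particular, $\Vir_k\subset\Ker Q$.
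\end{lem}

\begin{proof}
We have $L_0\Phi=\Phi$, $L_1\Phi=\phi(\sum_a[e_a,e^a])=0$, and
$L_n\Phi=0$ for $n>1$. The commutator formula gives
$$
[L_n,\Phi_{(0)}]=(T\Phi)_{(n+1)}+(n+1)\Phi_{(n)}=0 .
$$
Since $Q\vac=0$, it follows that $Q$ kills $\Vir_k$.

Next, $X_0\Phi=0$ by invariance, $X_m\Phi=0$ for $m>1$, and
$$
X_1\Phi=\phi\Big(\sum_a[[X,e_a],e^a]\Big)+k\,\phi(X)=k\,\phi(X).
$$
Now \eqref{QJ} follows from \eqref{Q}.
\end{proof}

\begin{rem}
One might try to cancel the right hand side of \eqref{zam} by adding to
$A$ a non-chiral correction of order $\lambda$. This is impossible, for
the following reason. Let $N$ be any $\g$--module, and induce it to a
module of level $k$ over the antiholomorphic currents $\bar X_m$. In
such a module the field $(QA)\bar\Phi$ has the form
$\sum_a(\bar e_a)_{-1}f(e^a)$, where $f:\g\to N$ is linear and
$X\cdot f(Y)=f([X,Y])$. Suppose that it equals $\bar L_{-1}B$ for some
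$B\in N$. The analogue of \eqref{KZ} gives $f(X)=k^{-1}X\cdot B$. Hence
$$
f([X,Y])=X\cdot f(Y)-(-1)^{|X||Y|}\,Y\cdot f(X)=2f([X,Y]).
$$
Since $[\g,\g]=\g$, we get $f=0$.\qed
\end{rem}

\section{The classical limit.}

\subsection{Dependence on the level.}\label{lattice}
All of the above makes sense over the ring $\C[k,k^{-1}]$, where $k$ is
a variable. Put $\hbar=1/k$ and $\wh X_m=\hbar X_m$. Then
\begin{equation}\label{comm}
\begin{split}
[\wh X_m,\wh Y_n]&=\hbar\,\wh{[X,Y]}_{m+n}+\hbar\,m(X,Y)\delta_{m,-n},\\
[\wh X_m,\phi(Y)_{(n)}]&=\hbar\,\phi([X,Y])_{(m+n)} .
\end{split}
\end{equation}
Let $\VV$ and $\WW$ be the $\C[\hbar]$--spans of the monomials in
$\wh X_m$, $m<0$, applied to $\vac$ and to the vectors $\phi(Y)$,
respectively.

By \eqref{KZ}, $T$ preserves $\VV$ and $\WW$. By \eqref{comm}, so do all
$\wh X_m$. The operators $\phi(Y)_{(n)}$ send $\vac$ to zero or to
multiples of the vectors $T^j\phi(Y)$, so by \eqref{comm} they map $\VV$
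to $\WW$. Therefore $\VV\oplus\WW$ is the vertex subalgebra over
$\C[\hbar]$ generated by the vectors $\wh X_{-1}\vac$ and $\phi(Y)$. It
is commutative modulo $\hbar$. Since
$Q(\wh X_{-1}\vac)=T\phi(X)$, the derivation $Q$ maps $\VV$ to $\WW$.

Let $\pi$ be the superalgebra of polynomial functions of the jet
$J,J',J'',\dots$ at $x=0$ of a $\g$--valued formal series $J(x)$. Let
$\pi'$ be the space of polynomial functions of this jet and of one more
variable $M\in\g$ which are linear in $M$. We match
$$
\frac{1}{m!}\,(J^{(m)},X)\ \text{ with }\ \wh X_{-m-1},\qquad
(M,Y)\ \text{ with }\ \phi(Y).
$$
By the Poincar\'e--Birkhoff--Witt theorem, symmetrization of the
monomials in $\wh X_{-m-1}$ gives isomorphisms of $\C[\hbar]$--modules
$$
\sigma:\pi[\hbar]\to\VV,\qquad \sigma:\pi'[\hbar]\to\WW .
$$
Modulo $\hbar$, they turn the normally ordered product into the product
of functions. They turn $T$ into a derivation $\pa$, which by \eqref{KZ}
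is given by
\begin{equation}\label{transport}
\pa J^{(m)}=J^{(m+1)},\qquad \pa M=[M,J].
\end{equation}

Expand $Q$ in powers of $\hbar$:
$$
\sigma^{-1}Q\,\sigma=Q_0+\hbar\,Q_1+\dots,\qquad Q_i:\pi\to\pi' .
$$
Then $Q_0$ is the derivation such that
\begin{equation}\label{Q0}
Q_0J^{(m)}=\pa^{m+1}M .
\end{equation}
The elements of $\Ker Q_0$ are the classical chiral fields. They form a
differential subalgebra of $\pi$. Since $Q_0J=[M,J]$, this subalgebra
contains $P(J)$ for every invariant polynomial $P$.

\subsection{Vector fields on the space of jets.}
Let $\pi_\h$ be the algebra of differential polynomials in an
$\h$--valued variable $u$. Setting $J(x)=u(x)$ and $M=c\in\h$, we obtain
restriction maps
$$
\res:\pi\to\pi_\h,\qquad \res:\pi'\to\pi_\h\otimes\h^* .
$$
By \eqref{transport} they commute with $\pa$, if we put $\pa c=0$. Hence
\eqref{Q0} gives
\begin{equation}\label{resQ0}
\res\circ\,Q_0=0 .
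\end{equation}

\begin{prop}\label{inj}
The map $\res$ is injective on $\Ker Q_0$.
\end{prop}

We first interpret $Q_0$ geometrically. Putting $M=Y$, $Y\in\g$, in
$Q_0F$, we get a derivation $D_Y$ of $\pi$, that is, a vector field on
the space of jets. By \eqref{transport} and \eqref{Q0}, its value at
$J(x)$ is the series $M'(x)$, where
\begin{equation}\label{ode}
M'(x)=[M(x),J(x)],\qquad M(0)=Y .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{inj}]
Write $J=u+j$, where $u\in\h[[x]]$ and
$j\in N=\bigoplus_\al\g_\al[[x]]$, and grade $\pi$ by the degree in $j$.
Suppose that $F\neq 0$, $Q_0F=0$ and $\res F=0$. Let $F_r$ be the
non-zero component of $F$ of the lowest degree $r$; then $r\geq 1$. We
compute the lowest components of the vector fields $D_Y$.

Let $Y\in\g_\al$. At $j=0$ the solution of \eqref{ode} is
$M=\exp(-\int_0^x\al(u))\,Y$. So the component of $D_Y$ of degree $-1$
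is the derivative with respect to $j$ in the direction
$$
n_Y=-\al(u(x))\exp\Big(-\int_0^x\al(u)\Big)\,Y\in\g_\al[[x]] .
$$

Now let $Y=c\in\h$. At $j=0$ we have $M=c$, so $D_c$ vanishes there. To
first order in $j\in\g_\al[[x]]$ we have $M=c+\mu$, where
$\mu\in\g_\al[[x]]$ and
$$
\mu'=\al(c)\,j-\al(u)\,\mu,\qquad \mu(0)=0 .
$$
So $D_c$ has no component of degree $-1$. Its component of degree $0$
leaves $u$ fixed and is the linear vector field on $N$ given by the
operator $Bj=\mu'$. If $j=x^pY+O(x^{p+1})$ lies in $\g_\al[[x]]$, then
\begin{equation}\label{raise}
(B-\al(c))\,j=-\al(u)\,\mu
=-\frac{\al(u(0))\,\al(c)}{p+1}\,x^{p+1}Y+O(x^{p+2}).
\end{equation}

The lowest terms of the equations $D_YF=0$ show that $F_r$ is killed by
the vector fields just found. Fix a regular $c$, and a series $u(x)$
with regular $u(0)$. Then $F_r$ becomes a polynomial on $N/x^qN$ for
some $q$. It is killed by the constant vector fields $n_Y$ and by the
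linear vector field $B$. Taking commutators, we see that it is killed by
the constant vector fields
$$
(B-\al(c))^p\,n_Y,\qquad p\geq 0,\quad \al\in R,\quad Y\in\g_\al .
$$
By \eqref{raise}, such a vector is a non-zero multiple of $x^pY$ plus
terms of higher order. These vectors therefore span $N/x^qN$. So $F_r$
is constant in $j$, and it is zero because $r\geq 1$. As this holds for
all $u(x)$ with regular $u(0)$, we get $F_r=0$, a contradiction.
\end{proof}

\section{The anomaly.}

\subsection{A multiplication on the Cartan subalgebra.}
For regular $u\in\h$, define a commutative multiplication $\circ$ on
$\h$ by
\begin{equation}\label{product}
(b\circ c,\xi)=\sum_{\al\in R}m_\al\,
\frac{\al(b)\,\al(c)\,\al(\xi)}{\al(u)} .
\end{equation}
Multiplications of this form were studied in \cite{V,FV}. In our case
\eqref{killing} gives $u\circ c=0$ for all $c$. We will need the
converse.

\begin{lem}\label{ann}
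Let $u$ be regular, and $(u,u)\neq 0$. If $\xi\circ c=0$ for all
$c\in\h$, then $\xi\in\C u$.
\end{lem}

\begin{proof}
Put $r_\al=\al(\xi)/\al(u)$, so that $r_{-\al}=r_\al$. The assumption
says that the quadratic form $q=\sum_\al m_\al r_\al\al^2$ is zero on
$\h$. We go through the list \eqref{list}.

For $\osp(2n+2|2n)$ there are coordinates $x_1,\dots,x_{2n+1}$ on $\h$
in which the roots are all $\pm x_i\pm x_j$, $i<j$, and some of the
$\pm 2x_i$. The four roots $\pm x_i\pm x_j$ have the same $m_\al=\pm1$.
The coefficient of $x_ix_j$ in $q$ gives $r_{x_i+x_j}=r_{x_i-x_j}$, that
is, $\xi_iu_j=\xi_ju_i$. Hence $\xi\in\C u$.

For $D(2,1;a)$ the roots are $\pm 2x_i$, $i=1,2,3$, with $m_\al=1$, and
$\pm x_1\pm x_2\pm x_3$, with $m_\al=-1$. The coefficients of $x_1x_2$,
$x_1x_3$ and $x_2x_3$ in $q$ show that the four numbers
$r_{x_1\pm x_2\pm x_3}$ are equal. The corresponding roots span $\h^*$,
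so $\xi\in\C u$.

For $\psl(n|n)$, put $\epsilon_i=1$ for $i\leq n$ and $\epsilon_i=-1$
for $n<i\leq 2n$. Then $\h$ is the quotient of the hyperplane
$\sum\epsilon_ix_i=0$ in $\C^{2n}$ by the line through $(1,\dots,1)$,
and $(u,u)$ is a non-zero multiple of $\sum\epsilon_iu_i^2$. We lift $u$
and $\xi$ to this hyperplane. Then
$$
q=2\sum_{i<j}\epsilon_i\epsilon_j\,r_{ij}\,(x_i-x_j)^2,\qquad
r_{ij}=\frac{\xi_i-\xi_j}{u_i-u_j}.
$$
(For $n=2$ each odd root comes from two pairs $i,j$, and has
$m_\al=-2$.) Since $q$ vanishes on the hyperplane, there are numbers
$b_i$ such that
$$
q=-4\Big(\sum_i\epsilon_ix_i\Big)\Big(\sum_i\epsilon_ib_ix_i\Big).
$$
Comparing the coefficients of $x_ix_j$, we find
$$
\xi_i-\xi_j=(b_i+b_j)(u_i-u_j),\qquad i\neq j .
$$
The cyclic sum of these equations over any three indices says that the
three corresponding points $(u_i,b_i)\in\C^2$ are collinear. The $u_i$
are distinct, so $b_i=\beta+\gamma u_i$ for some $\beta,\gamma$. Hence
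$\xi_i=2\beta u_i+\gamma u_i^2+\mathrm{const}$. The condition
$\sum\epsilon_i\xi_i=0$ now reads $\gamma\sum\epsilon_iu_i^2=0$. So
$\gamma=0$, and $\xi=2\beta u$ in $\h$.
\end{proof}

Let $K$ be the field of fractions of $\pi_\h$. For $c\in\h$, let
$\delta_c$ be the derivation of $K$ which commutes with $\pa$ and
satisfies
\begin{equation}\label{delta}
\delta_cu=\tfrac12\,c\circ u' .
\end{equation}
Put $\tau=\frac12(u,u)$. By \eqref{killing}, $\delta_c\tau=0$.

\begin{prop}\label{kerdelta}
If $F\in\pi_\h$ and $\delta_cF=0$ for all $c\in\h$, then $F$ is a
polynomial in $\tau,\tau',\tau'',\dots$. These elements are
algebraically independent.
\end{prop}

\begin{proof}
Take a small open set of regular elements of $\h$ on which $\tau\neq0$,
and complete $\tau$ to holomorphic coordinates
$\tau,\theta_1,\dots,\theta_{l-1}$ on it. Express $F$ through the jet
coordinates $\tau^{(j)}$ and $\theta_i^{(j)}$, and put
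$F_{i,j}=\pa F/\pa\theta_i^{(j)}$.

Suppose that not all $F_{i,j}$ vanish, and let $p$ be the largest $j$
for which some $F_{i,j}\neq 0$. Since $\delta_c\tau=0$,
$$
0=2\,\delta_cF=\sum_i\sum_{j\leq p}F_{i,j}\;
\pa^j\big(d\theta_i(c\circ u')\big).
$$
Differentiating with respect to $\theta_m^{(p+1)}$, we obtain
$$
\sum_iF_{i,p}\,d\theta_i(c\circ b)=0,\qquad b=\pa/\pa\theta_m .
$$
The vectors $\pa/\pa\theta_m$ span $u^\perp$. As $\h=u^\perp\oplus\C u$
and $c\circ u=0$, the last equation holds for all $b,c\in\h$. The
expression \eqref{product} is symmetric in $b,c,\xi$. So by
Lemma~\ref{ann} the covector $\sum_iF_{i,p}\,d\theta_i$ is a multiple of
$(u,\cdot)=d\tau$. This forces $F_{i,p}=0$ for all $i$, a contradiction.

Thus $F$ is locally a function of the $\tau^{(j)}$. If $F$ has order at
most $m$, then $dF\wedge d\tau\wedge\dots\wedge d\tau^{(m)}$ vanishes on
an open subset of the space of $m$--jets. Being polynomial, it vanishes
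everywhere. On the set $\tau\neq 0$ the map $(\tau,\dots,\tau^{(m)})$ is
a submersion. Its fibers are iterated affine bundles over the quadrics
$(u,u)=\mathrm{const}\neq 0$, and they are connected because $l\geq 2$.
Hence $F$ is constant on these fibers.

Choose isotropic vectors $e,f\in\h$ with $(e,f)=1$. For any series
$t(x)$, the series $u(x)=e+t(x)f$ has $\tau(x)=t(x)$. This gives a
polynomial section of our map. So the $\tau^{(j)}$ are algebraically
independent, and $F$ is the polynomial in them obtained by restricting
$F$ to the section.
\end{proof}

\subsection{The Casimir currents.}
For a polynomial $P$ on $\g$, define the gradient $\nabla P(J)$ by
$dP_J(Y)=(\nabla P(J),Y)$. Let $H_P(J)$ be the differential of the map
$\nabla P$ at $J$; it is a linear operator on $\g$.

\begin{lem}\label{oneloop}
For every polynomial $P(J)$ without derivatives,
\begin{equation}\label{Q1}
Q_1P=\tfrac12\str\big(\ad J'\,\ad M\;H_P(J)\big).
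\end{equation}
If $P$ is invariant, then $\res Q_1P=\delta_c(\res P)$.
\end{lem}

\begin{proof}
By polarization it suffices to prove \eqref{Q1} for $P=(J,X)^d$, where
$X$ is a point of $\g$. In this case $\sigma(P)=\wh X_{-1}^d\vac$. Since
$[X,X]=0$, formula \eqref{comm} shows that $\wh X_{-1}$ commutes with
all modes of $\phi(X)$. The derivation property of $Q$, together with
\eqref{QJ} and \eqref{KZ}, gives the exact formula
\begin{equation}\label{exact}
Q\,\sigma(P)=d\,\wh X_{-1}^{d-1}\,T\phi(X)
=d\sum_a\wh X_{-1}^{d-1}\,(\wh{e_a})_{-1}\,\phi([e^a,X]).
\end{equation}

It remains to symmetrize. Moving $\wh Y_{-1}$ to the right in each term,
we find
$$
\frac1d\sum_{i=0}^{d-1}\wh X_{-1}^{d-1-i}\,\wh Y_{-1}\,\wh X_{-1}^{i}
=\wh X_{-1}^{d-1}\,\wh Y_{-1}
-\hbar\,\frac{d-1}{2}\,\wh X_{-1}^{d-2}\,\wh{[X,Y]}_{-2}+O(\hbar^2).
$$
Therefore \eqref{exact} gives
$$
Q_1P=\frac{d(d-1)}2\,(J,X)^{d-2}\sum_a(J',[X,e_a])\,(M,[e^a,X]).
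$$
By invariance of the form and \eqref{contract}, the sum equals
$$
-([J',X],[M,X])=(X,[J',[M,X]]).
$$
On the other hand, $H_P(J)Y=d(d-1)(J,X)^{d-2}(X,Y)X$. For any point $Z$,
the operator $Y\mapsto(X,Y)Z$ has supertrace $(X,Z)$. Taking
$Z=[J',[M,X]]$, we obtain \eqref{Q1}.

Now let $P$ be invariant. Then the map $\nabla P$ is equivariant:
$$
H_P(J)[Y,J]=[Y,\nabla P(J)] .
$$
Let $J=u$ be a regular element of $\h$. Taking $Y\in\h$, we see that
$\nabla P(u)$ lies in $\h$, so it is the gradient of $\res P$. Taking
$Y\in\g_\al$, we see that $H_P(u)$ acts on $\g_\al$ as the scalar
$\al(\nabla P(u))/\al(u)$. The operator $\ad u'\,\ad c$ is zero on $\h$
and equals $\al(u')\al(c)$ on $\g_\al$. Hence
$$
\res Q_1P=\frac12\sum_{\al\in R}m_\al\,
\frac{\al(u')\,\al(c)\,\al(\nabla P(u))}{\al(u)}
=\frac12\,(c\circ u',\nabla P(u)),
$$
which is $\delta_c(\res P)$.
\end{proof}

\subsection{Arbitrary classical chiral fields.}
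We do not need to know whether the Casimir currents generate $\Ker Q_0$.
The following argument extends the last formula to all of it.

\begin{prop}\label{anomaly}
Let $F\in\Ker Q_0$, and let $\wt F\in\VV$ be any element congruent to
$\sigma(F)$ modulo $\hbar$. Then $Q\wt F\in\hbar\WW$, and
\begin{equation}\label{an}
\res\big(\hbar^{-1}Q\wt F\bmod\hbar\big)=\delta_c(\res F).
\end{equation}
\end{prop}

\begin{proof}
The first statement holds because $Q_0F=0$. Fix $c$, and denote the left
hand side of \eqref{an} by $a_c(F)$. A different choice of $\wt F$
changes $\hbar^{-1}Q\wt F\bmod\hbar$ by an element of the image of
$Q_0$. By \eqref{resQ0}, $a_c(F)$ does not depend on the choice, and so
it equals $\res Q_1F$.

If $F,G\in\Ker Q_0$, we may use $\wt F_{(-1)}\wt G$ as a lift of $FG$,
and $T\wt F$ as a lift of $\pa F$. Since $Q$ is a derivation commuting
with $T$, we obtain
$$
a_c(FG)=a_c(F)\res G+\res F\;a_c(G),\qquad a_c(\pa F)=\pa\,a_c(F).
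$$
By Proposition~\ref{inj}, we can identify $\Ker Q_0$ with its image
$S\subset\pi_\h$. Then $D=a_c-\delta_c$ is a derivation from $S$ to $K$
which commutes with $\pa$. Let $S_0\subset S$ be the differential
subalgebra generated by the restrictions of the invariant polynomials.
By Lemma~\ref{oneloop}, $D$ vanishes on $S_0$.

We claim that $K$ is algebraic over the field of fractions of $S_0$. The
invariant polynomial $\str(\ad J)^{2i}$, $i\geq 1$, restricts to
$p_i=\sum_\al m_\al\,\al(u)^{2i}$, and
$$
dp_i=4i\sum_{\al\in R/\pm}m_\al\,\al(u)^{2i-1}\,\al .
$$
For generic $u$ the numbers $\al(u)^2$, $\al\in R/\pm$, are distinct and
non-zero. By the Vandermonde determinant, the $dp_i$ then span the same
space as the roots, which is $\h^*$. So some $l$ of the $p_i$ have a
non-zero Jacobian. The coordinates of $u$ are algebraic over these
$p_i$, and $u',u'',\dots$ are rational functions of $u$ and of the
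derivatives of these $p_i$. This proves the claim.

Now let $F\in S$, and let $\chi$ be a non-zero polynomial over $S_0$ of
the least degree such that $\chi(F)=0$. Then $\chi'(F)\neq 0$ and
$\chi'(F)\,DF=0$. Hence $DF=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}
Let $\nu(s)$ be the number of partitions of $s$ into parts greater than
$1$. The operator $Q$ restricts to a map $\VV_s\to\WW_s$ of free
$\C[\hbar]$--modules of finite rank. Let $\mathcal K_s$ be its kernel.
As $\WW_s$ has no torsion,
$\mathcal K_s\cap\hbar\VV_s=\hbar\mathcal K_s$. So the rank of
$\mathcal K_s$ equals the dimension of its image in
$\VV_s/\hbar\VV_s\subset\pi$.

An element $F$ of this image has a lift $\wt F$ with $Q\wt F=0$. Hence
$Q_0F=0$, and Proposition~\ref{anomaly} gives $\delta_c(\res F)=0$ for
all $c$. By Proposition~\ref{kerdelta}, $\res F$ is a polynomial of
weight $s$ in the elements $\tau^{(j)}$, which have weights $j+2$. Such
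polynomials form a space of dimension $\nu(s)$. By
Proposition~\ref{inj}, the rank of $\mathcal K_s$ is at most $\nu(s)$.

A matrix with entries in $\C[\hbar]$ has its generic rank at all but
finitely many values of $\hbar$. So there is a finite set $E_s\ni 0$
such that
$$
\dim(\Ker Q\cap V_{k,s})\leq\nu(s),\qquad k\notin E_s .
$$

On the other hand, $\Vir_{k,s}\subset\Ker Q$ by Lemma~\ref{basic}. This
space contains the $\nu(s)$ vectors
$$
L_{-n_1}\cdots L_{-n_r}\vac,\qquad n_1\geq\dots\geq n_r\geq 2,\quad
\sum n_i=s .
$$
Their highest terms with respect to the number of currents are non-zero
multiples of distinct monomials in the $\pa^j(J,J)$. These monomials are
linearly independent by Proposition~\ref{kerdelta}. Hence
$\dim\Vir_{k,s}\geq\nu(s)$, and the theorem follows.\qed

\begin{rem}
Theorem~\ref{main} remains true if $V_k$ and $W_k$ are replaced by their
simple graded quotients, after enlarging $E_s$. Indeed, in a basis of
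monomials in the $X_{-m}$, the operators $k^{-1}X_m$, $m>0$, tend to
non-zero multiples of the partial derivatives as $k\to\infty$. So for
all but finitely many $k$ there are no singular vectors of weights
$1,\dots,s$, and the quotient maps are bijective in weight $s$.\qed
\end{rem}

\section{Integrals of motion.}

\subsection{Conservation up to total derivatives.}
By \eqref{zam}, the integral $\oint A$ is conserved to first order if
$QA$ is a total derivative \cite{Z}. This is weaker than $QA=0$. For
instance, by \eqref{QJ} it holds for all currents $X_{-1}\vac$, whose
integrals are the charges of $\g$. In higher weights nothing new
appears.

\begin{thm}\label{iom}
Let $s\geq 2$ and $k\notin E_s$. An element $A\in V_{k,s}$ satisfies
$QA\in TW_k$ if and only if $A\in\Vir_{k,s}+\,TV_{k,s-1}$.
\end{thm}

\begin{proof}
The ``if'' part follows from Lemma~\ref{basic}.

For the converse, we first check that all eigenvalues of $L_1L_{-1}$ on
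the weight $d$ component of $V_k$ or $W_k$ are real and at least $2d$.
On this component $L_1L_{-1}=L_{-1}L_1+2d$. The operator $L_{-1}L_1$ is
zero for $d=0$. For $d>0$ its non-zero eigenvalues are those of
$L_1L_{-1}$ in weight $d-1$. So the assertion follows by induction. In
particular, $L_1T$ is invertible in weight $s-1$.

Choose $B\in V_{k,s-1}$ with $L_1TB=L_1A$, and put $A_0=A-TB$. Then
$L_1A_0=0$, and $QA_0=TC$ for some $C\in W_{k,s-1}$. By
Lemma~\ref{basic},
$$
L_1TC=QL_1A_0=0 .
$$
Hence $C=0$ and $QA_0=0$. By Theorem~\ref{main}, $A_0\in\Vir_{k,s}$.
\end{proof}

\subsection{Example of $\psl(2|2)$.}
Write $u=\operatorname{diag}(u_1,-u_1\,|\,u_2,-u_2)$, and normalize the
form so that $(u,u)=u_1^2-u_2^2$. The roots are $\pm 2u_1$ and
$\pm 2u_2$, with $m_\al=1$, and $\pm u_1\pm u_2$, with $m_\al=-2$. The
polynomials $p_i$ from the proof of Proposition~\ref{anomaly} begin with
$$
p_1=0,\qquad p_2=24\,(u,u)^2,\qquad p_3=120\,(u,u)^2(u_1^2+u_2^2).
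$$
So $P=\frac1{120}\str(\ad J)^6$ is a Casimir current of spin $6$ which
is not a polynomial in the stress tensor.

Modulo $\C u$ we have $\nabla P(u)=-4(u,u)^2\xi$, where $\xi=(0,u_2)$.
Formula \eqref{product} gives
$$
\tfrac12\,(b\circ c,\xi)
=\frac{4\,(u_2b_1-u_1b_2)(u_2c_1-u_1c_2)}{(u,u)} .
$$
Putting $b=u'$, we find
$$
\delta_c(\res P)=16\,(u,u)\,\big((u,u)(c,u')-(u,c)(u,u')\big).
$$
By Proposition~\ref{anomaly}, this non-zero polynomial is the
restriction of the term of order $1/k$ in $Q\wt P$, for every
quantization $\wt P\in\VV$ of $P$.

\begin{thebibliography}{EHMM}

\bibitem[BVW]{BVW} N.~Berkovits, C.~Vafa, E.~Witten, \emph{Conformal
field theory of AdS background with Ramond--Ramond flux}, JHEP {\bf 03}
(1999) 018.

\bibitem[BZV]{BZV} M.~Bershadsky, S.~Zhukov, A.~Vaintrob,
\emph{$PSL(n|n)$ sigma model as a conformal field theory}, Nucl. Phys.
{\bf B559} (1999) 205--234.

\bibitem[EHMM]{EHMM} J.~M.~Evans, M.~Hassan, N.~J.~MacKay,
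A.~J.~Mountain, \emph{Local conserved charges in principal chiral
models}, Nucl. Phys. {\bf B561} (1999) 385--412.

\bibitem[FF1]{FF1} B.~Feigin, E.~Frenkel, \emph{Integrals of motion and
quantum groups}, Lecture Notes in Math. {\bf 1620}, Springer, 1996,
349--418.

\bibitem[FF2]{FF2} B.~Feigin, E.~Frenkel, \emph{Kac--Moody groups and
integrability of soliton equations}, Invent. Math. {\bf 120} (1995)
379--408.

\bibitem[FV]{FV} M.~V.~Feigin, A.~P.~Veselov, \emph{On the geometry of
$\vee$--systems}, Amer. Math. Soc. Transl. (2) {\bf 224} (2008)
111--123.

\bibitem[GQS]{GQS} G.~G\"otz, T.~Quella, V.~Schomerus, \emph{The WZNW
model on $PSU(1,1|2)$}, JHEP {\bf 03} (2007) 003.

\bibitem[GW]{GW} Y.~Y.~Goldschmidt, E.~Witten, \emph{Conservation laws
in some two-dimensional models}, Phys. Lett. {\bf B91} (1980) 392--396.

\bibitem[K1]{K1} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math.
{\bf 26} (1977) 8--96.

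\bibitem[K2]{K2} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd
ed., Amer. Math. Soc., 1998.

\bibitem[Li]{Li} H.~Li, \emph{Symmetric invariant bilinear forms on
vertex operator algebras}, J. Pure Appl. Algebra {\bf 96} (1994)
279--297.

\bibitem[QS]{QS} T.~Quella, V.~Schomerus, \emph{Superspace conformal
field theory}, J. Phys. A {\bf 46} (2013) 494010.

\bibitem[V]{V} A.~P.~Veselov, \emph{Deformations of the root systems and
new solutions to generalised WDVV equations}, Phys. Lett. {\bf A261}
(1999) 297--302.

\bibitem[Z]{Z} A.~B.~Zamolodchikov, \emph{Integrable field theory from
conformal field theory}, Adv. Stud. Pure Math. {\bf 19} (1989) 641--674.

\end{thebibliography}

\end{document}
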